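\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\frc{\mathfrak{c}}
\newcommand\cedc{\hbox{\rm\c{c}}}
\newcommand\sff{{\sf f}}
\newcommand\ep{{(\varepsilon)}}

\begin{document}

\title[A short proof of $L_p$-estimates for SPDEs]
{A short proof of Krylov's $L_p$-estimates for SPDEs with Morrey coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.V. Krylov's $L_p$-estimates for solutions
of divergence form SPDEs with coefficients in Morrey classes and for
their gradients. Both estimates come from one energy inequality,
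applied to $u$ and to the vector $(u,Du)$. The Morrey condition is
handled by Plancherel's theorem, and no upper bound on $p$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Krylov and Rozovskii \cite{KR}, solutions of SPDEs
have been estimated in $L_p$ by combining It\^o's formula with
integration by parts. In \cite{Kr} Krylov extended this method to
equations whose lower-order coefficients, and the derivatives of whose
leading coefficients, have critical singularities of Morrey type. He
proved one theorem for the solution and another for its gradient. The
solvability of such equations was later studied by Gy\"ongy and Krylov
\cite{GK}. The purpose of this note is to obtain both theorems of
\cite{Kr} from a single short computation.

Fix $d\geq3$, $p\geq2$, $r\in(2,d]$, and $R_0\in(0,\infty)$. On a
complete probability space with a filtration of complete
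$\sigma$-fields $\cF_t$, let $w_t$ be a $d_1$-dimensional
$\cF_t$-Wiener process and $\tau$ a bounded stopping time. The
equation in question is
\begin{equation}\label{eq}
\begin{split}
du_t={}&\big[D_i(a^{ij}_tD_ju_t+\beta^i_tu_t+\sff^i_t)
+b^i_tD_iu_t+c_tu_t+f_t\big]\,dt\\
&+\big[\sigma^{ik}_tD_iu_t+\nu^k_tu_t+g^k_t\big]\,dw^k_t,
\qquad t\leq\tau,\quad x\in\bR^d.
\end{split}
\end{equation}
Its coefficients and free terms are real-valued and measurable with
respect to the product of the predictable and Borel $\sigma$-fields.
Repeated indices are summed, and $|\cdot|$ is the Euclidean norm of a
vector or tensor. Integrals in $x$ with no domain shown are over
$\bR^d$, and $\|\cdot\|_q$ is the norm in $L_q=L_q(\bR^d)$. We often
omit the argument $t$.

\begin{definition}\label{def sol}
Let $u_0$ be $\cF_0$-measurable and $L_p$-valued. A \emph{solution}
with initial value $u_0$ is a predictable $W^1_p$-valued process
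$u_t$, $0<t\leq\tau$, such that
$\int_0^\tau\|u_t\|^p_{W^1_p}\,dt<\infty$ (a.s.) and the integral form
of \eqref{eq}, tested against any given $\varphi\in C_0^\infty$, holds
(a.s.) for all $t\leq\tau$.
\end{definition}

The assumptions below give a meaning to all the integrals involved
except those of $cu$ and $\nu u$, whose existence is a tacit part of
the definition in \cite{Kr}. We understand them as a Lebesgue integral
in $(t,x)$ and a locally $L_2$-valued It\^o integral, respectively.
Thus, for us the notion of solution includes that
\begin{equation}\label{sense}
\int_0^\tau\!\!\int_\Gamma(|c_tu_t|+|\nu_tu_t|^2)\,dxdt<\infty
\quad\text{(a.s.) for each ball }\Gamma.
\end{equation}

\begin{definition}
A scalar-, vector-, or tensor-valued function $h$ is
\emph{admissible} if $h=h^M+h^B$, with summands measurable as above,
and the following holds. For a constant $\hat h$ and all balls
$\Gamma$ of radius $\rho\leq R_0$,
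$$
\Big(\frac1{|\Gamma|}\int_\Gamma|h^M_t|^r\,dx\Big)^{1/r}
\leq\hat h\rho^{-1},
$$
and $\sup_x|h^B_t(x)|\leq\bar h_t$ for a predictable process
$\bar h_t$ with $\int_0^\tau\bar h_t^2\,dt$ bounded on $\Omega$.
\end{definition}

\begin{assumption}\label{as 1}
(i) For some $\delta>0$ and all $\xi\in\bR^d$,
$$
|a|\leq\delta^{-1},\qquad
(2a^{ij}-\sigma^{ik}\sigma^{jk})\xi^i\xi^j\geq\delta|\xi|^2.
$$

(ii) $E\int_0^\tau(\|\sff_t\|_p^p+\|f_t\|_p^p+\|g_t\|_p^p)\,dt<\infty$.

(iii) Each of $\beta$, $b$, $\cedc:=c_+^{1/2}$, and $\nu$ is
admissible.
\end{assumption}

Note that (i) implies $|\sigma|\leq N(d,\delta)$. Let $\mu_t\geq0$ be
measurable and adapted, with $\int_0^\tau\mu_t\,dt$ bounded on
$\Omega$, and put
$\lambda_t=1+\bar\beta_t^2+\bar b_t^2+\bar{\cedc}_t^2+\bar\nu_t^2$.

\begin{theorem}\label{thm 1}
Let Assumption \ref{as 1} hold and let $u$ be a solution. Then
$u_{t\wedge\tau}$ is $L_p$-continuous (a.s.). There are constants
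$N_0=N_0(p,\delta,d,r)$ and $N,B$, depending only on
$p,\delta,d,r,R_0$, with the following property. Put
$$
U=|u|^{p/2},\quad\phi_t=\int_0^t(B\lambda_s+\mu_s)\,ds,\quad
\Phi_t=(B+1)\int_0^t\lambda_s\,ds.
$$
If $N_0(\hat\beta+\hat b+\widehat{\cedc}+\hat\nu)\leq1$, then for
every stopping time $\gamma\leq\tau$
\begin{multline}\label{est 1}
Ee^{-\phi_\gamma}\|u_\gamma\|_p^p
+E\int_0^\gamma e^{-\phi_t}
\big((\delta/16)\|DU_t\|_2^2+\mu_t\|u_t\|_p^p\big)\,dt\\
\leq E\|u_0\|_p^p+NE\int_0^\gamma e^{-\phi_t}
\big(\|\sff_t\|_p^p+\|f_t\|_p^p+\|g_t\|_p^p\big)\,dt,
\end{multline}
and
\begin{multline}\label{est 2}
E\sup_{t\leq\tau}e^{-\Phi_t}\|u_t\|_p^p\leq NE\|u_0\|_p^p\\
+NE\int_0^\tau e^{-\Phi_t}
\big(\|\sff_t\|_p^p+\|f_t\|_p^p+\|g_t\|_p^p\big)\,dt.
\end{multline}
\end{theorem}

The gradient estimate requires some of the data to have Sobolev
derivatives in $x$.

\begin{assumption}\label{as 2}
The terms $\beta$ and $\sff$ vanish, $u_0$ is $W^1_p$-valued,
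$E\int_0^\tau\|Dg_t\|_p^p\,dt<\infty$, and each of $Da$, $D\sigma$,
$D\nu$, and $\frc:=|Dc|^{1/2}$ is admissible.
\end{assumption}

In this situation put
$$
\Lambda_t=1+\overline{Da}_t^2+\overline{D\sigma}_t^2+\bar b_t^2
+\bar{\cedc}_t^2+\bar\frc_t^2+\bar\nu_t^2+\overline{D\nu}_t^2.
$$

\begin{theorem}\label{thm 2}
Let Assumptions \ref{as 1} and \ref{as 2} hold and let $u$ be a
solution with $\int_0^\tau\|u_t\|^p_{W^2_p}\,dt<\infty$ (a.s.). Then
$Du_{t\wedge\tau}$ is $L_p$-continuous (a.s.). There are constants
$N_0=N_0(p,\delta,d,r)$ and $N,C$, depending only on
$p,\delta,d,r,R_0$, such that
$$
N_0(\widehat{Da}+\widehat{D\sigma}+\hat b+\widehat{\cedc}
+\hat\frc+\hat\nu+\widehat{D\nu})\leq1
$$
implies, with $\Psi_t=C\int_0^t\Lambda_s\,ds$,
\begin{equation}\label{est 3}
\begin{split}
&E\sup_{t\leq\tau}e^{-\Psi_t}\|Du_t\|_p^p\\
&\quad+E\int_0^\tau e^{-\Psi_t}\int
\big(|Du_t|^{p-2}|D^2u_t|^2+\Lambda_t|Du_t|^p\big)\,dxdt\\
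&\leq NE\|u_0\|_{W^1_p}^p+NE\int_0^\tau e^{-\Psi_t}
\big(\|f_t\|_p^p+\|g_t\|_{W^1_p}^p\big)\,dt.
\end{split}
\end{equation}
\end{theorem}

The two theorems are proved together in Section \ref{sec main}.

\begin{remark}
In \cite{Kr} it is assumed in addition that $p<r$, and the gradient
estimate also involves $Df$. In the counterpart of \eqref{est 1} the
term with $\mu$ is printed on the right, under the factor $N$. The
proof there gives it the factor 1, as we do, and a larger factor is
impossible: take zero free terms and let a constant $\mu$ tend to
infinity.
\end{remark}

\begin{remark}
The proof of the gradient estimate in \cite{Kr} works with the
directional derivatives of $u$ and averages over the directions by
means of a comparison lemma. It then bounds seven groups of terms,
appeals to the first theorem, and repeats the martingale argument. We
avoid these steps by observing that $(u,Du)$ solves a system with the
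same structure as \eqref{eq}, in which one function $m$ controls all
the singular coefficients.

We also do without the two main results quoted in \cite{Kr}. The first
is the $L_q$-inequality of Chiarenza and Frasca \cite{CF}, used there
with $q=2$, $p$, and $p/(p-1)$. We need only $q=2$, the
Fefferman--Phong inequality \cite{Fe}, which has a proof of a few
lines. The second is It\^o's formula for the $L_p$-norm \cite{Kr10}
(see \cite{GW} for a vector version). It requires terms that are
$p$-integrable in time, which the assumptions do not provide, since
$\bar b$ and the like are only square integrable and $c_-$ is
unrestricted. Section \ref{sec ito} derives the formula we need from
the finite-dimensional one.

The exponential weights, the application of the Fefferman--Phong
inequality to $|u|^{p/2}$, and Pardoux's way of estimating the
supremum are taken from \cite{Kr}. Collecting derivatives into one
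vector is a familiar device for bounded coefficients; see
\cite{KR,GGK}, and see \cite{KS} for related deterministic gradient
bounds with form-bounded coefficients. Our proof of Lemma \ref{lem FP}
is a real interpolation argument written out by hand. It is suggested
by Lemari\'e-Rieusset's description of Morrey functions as multipliers
from a Besov space to $L_2$ \cite{LR}. Section \ref{sec ito} combines
mollification, as in \cite{Kr10}, with truncation and commutator
estimates, as in \cite{DL}.
\end{remark}

\section{Auxiliary results}

Fix a radial $\eta\in C_0^\infty$, $\eta\geq0$, with unit integral and
support in the unit ball. Write $\eta_s(x)=s^{-d}\eta(x/s)$ and
$h^{(s)}=h*\eta_s$.

\begin{lemma}\label{lem FP}
There is $N_1=N_1(d,r)$ such that, for admissible $m$ and
$V\in W^1_2$,
\begin{equation}\label{FP}
\|m_tV\|_2^2\leq N_1\hat m^2\big(\|DV\|_2^2+R_0^{-2}\|V\|_2^2\big)
+2\bar m_t^2\|V\|_2^2.
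\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider $m=|m^M_t|$, $\hat m=1$, and
$V\in C_0^\infty$. By Jensen's inequality and the Morrey condition,
for $s\leq R_0$ and $h\in L_2$,
\begin{equation}\label{scale}
\int\big(1+(sm)^r\big)|h^{(s)}|^2\,dx
\leq\int\big(1+(sm)^r\big)^{(s)}h^2\,dx\leq N\|h\|_2^2.
\end{equation}
Put $z_s=\partial_sV^{(s)}$. Differentiating $V*\eta_s*\eta_s$ in $s$
gives
$$
V=V_1-2V_2,\qquad V_1=(V^{(R_0)})^{(R_0)},\quad
V_2=\int_0^{R_0}z_s^{(s)}\,ds.
$$
Since $(R_0m)^2\leq1+(R_0m)^r$, \eqref{scale} yields
$\|mV_1\|_2^2\leq NR_0^{-2}\|V\|_2^2$. Next, at each $x$ the
Cauchy--Schwarz inequality gives
$$
m^2V_2^2\leq\int_0^\infty\frac{m^2s\,ds}{1+(sm)^r}
\int_0^{R_0}\big(1+(sm)^r\big)|z_s^{(s)}|^2\,\frac{ds}s.
$$
The first factor is at most $\int_0^\infty s(1+s^r)^{-1}\,ds$, which
is finite because $r>2$. The Fourier transform of $\eta$ is
$\chi(|\xi|)$, where $\chi$ is an even Schwartz function. By
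\eqref{scale} and Plancherel's theorem,
$$
\|mV_2\|_2^2\leq N\int_0^\infty\|z_s\|_2^2\,\frac{ds}s
=N\|DV\|_2^2\int_0^\infty|\chi'(s)|^2\,\frac{ds}s.
$$
The last integral converges since $\chi'(0)=0$.
\end{proof}

The translates of $m$ are admissible with the same $\hat m,\bar m$.
So, using a cutoff function, for a ball $\Gamma$ and $h\in W^1_p$ we
get
\begin{multline}\label{loc}
\sup_y\int_\Gamma|m_t(x+y)|^2(1+|h(x)|^2)\,dx\\
\leq N'\big(\|Dh\|_p^2+(1+\bar m_t^2)(1+\|h\|_p^2)\big),
\end{multline}
where $N'$ is independent of $\omega,t,h$.

From now on we treat two cases at once.

\emph{Case} (a), the setting of Theorem \ref{thm 1}:
$$
v=u,\quad F=|\sff|+|f|+|g|,\quad m=|\beta|+|b|+\cedc+|\nu|.
$$

\emph{Case} (b), the setting of Theorem \ref{thm 2}:
\begin{gather*}
v=(u,D_1u,\dots,D_du),\quad F=\sqrt d\,|f|+|g|+|Dg|,\\
m=|Da|+|D\sigma|+\sqrt d\,|b|+\cedc+\frc+|\nu|+|D\nu|.
\end{gather*}
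In either case $m$ is admissible, with $\hat m$ and $\bar m$ given by
the corresponding sums. Also $v_t\in L_p$ for all $t\leq\tau$, and
$\int_0^\tau\|v_t\|_{W^1_p}^p\,dt<\infty$ (a.s.).

\begin{lemma}\label{lem sys}
In both cases, in the sense of distributions,
\begin{equation}\label{sys}
dv=(D_iA^i+Q-c_-v)\,dt+S^k\,dw^k,
\end{equation}
where, with $(aDv)^i=a^{ij}D_jv$ and $(\sigma Dv)^k=\sigma^{ik}D_iv$,
\begin{equation}\label{str}
\begin{gathered}
|A-aDv|+|S-\sigma Dv|\leq m|v|+F,\\
|Q|\leq m|Dv|+m^2|v|+F.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For the component $u$ we read off from \eqref{eq}
\begin{gather*}
A^i_0=a^{ij}D_ju+\beta^iu+\sff^i,\qquad Q_0=b^iD_iu+c_+u+f,\\
S^k_0=\sigma^{ik}D_iu+\nu^ku+g^k.
\end{gather*}
For the component $v_l=D_lu$ in case (b), apply $D_l$ to \eqref{eq}
and keep every drift term except $cu$ in divergence form:
\begin{align*}
A^i_l&=a^{ij}D_jv_l+(D_la^{ij})v_j+I_{i=l}(b^jv_j+f),\\
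Q_l&=c_+v_l+uD_lc,\\
S^k_l&=\sigma^{ik}D_iv_l+(D_l\sigma^{ik})v_i+\nu^kv_l
+uD_l\nu^k+D_lg^k.
\end{align*}
These formulas give \eqref{str}. The product rule is legitimate for
almost all $(\omega,t)$, because all the products are locally
integrable in $x$ by \eqref{loc}. For $cv$ one notes that $c^{(1)}$ is
locally bounded and $|c-c^{(1)}|$ is at most an average of translates
of $|Dc|\leq m^2$.
\end{proof}

Put $\Theta(z)=|z|^p$, regard its Hessian $\Theta''(z)$ as a bilinear
form, and set
$$
J=-\Theta''(v)[D_iv,A^i]+\tfrac12\Theta''(v)[S^k,S^k]
+\Theta'(v)\cdot Q.
$$
The next lemma says that It\^o's formula for \eqref{sys} has the
expected form. It involves no smallness condition and is proved in
Section \ref{sec ito}.

\begin{lemma}\label{lem ito}
In both cases $v_{t\wedge\tau}$ is $L_p$-continuous (a.s.), and for
$t\leq\tau$
\begin{equation}\label{ito}
d\|v\|_p^p=\int(J-pc_-|v|^p)\,dx\,dt
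+\int\Theta'(v)\cdot S^k\,dx\,dw^k.
\end{equation}
\end{lemma}

\section{Proof of Theorems \ref{thm 1} and \ref{thm 2}}
\label{sec main}

The continuity assertions are contained in Lemma \ref{lem ito}. In
case (b) let $\lambda$ stand for $\Lambda$, so that
$1+\bar m^2\leq N\lambda$ in both cases. Put $V=|v|^{p/2}$, which is
in $W^1_2$ whenever $v\in W^1_p$, and
$$
W=\Theta''(v)[D_iv,D_iv]
=p|v|^{p-2}\big(|Dv|^2+(p-2)\big|D|v|\big|^2\big).
$$
Since $|D|v||\leq|Dv|$ and $p\geq2$,
\begin{equation}\label{W}
W\geq2|v|^{p-2}|Dv|^2,\qquad W\geq2|DV|^2.
\end{equation}

Replacing $A$ and $S$ by $aDv$ and $\sigma Dv$ turns the first two
terms of $J$ into
$$
-\tfrac12(2a^{ij}-\sigma^{ik}\sigma^{jk})\Theta''(v)[D_iv,D_jv].
$$
This is at most $-(\delta/2)W$, because the matrix
$(\Theta''(v)[D_iv,D_jv])$ is symmetric and nonnegative with trace
$W$. By \eqref{str}, the remainder of $J$ is at most
$$
N|v|^{p-2}\big(|Dv|(m|v|+F)+(m|v|+F)^2+|v|F\big).
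$$
Young's inequality and \eqref{W} now give, with $N_2=N_2(p,\delta,d)$,
\begin{equation}\label{point}
J\leq-(\delta/4)W+N_2(m^2+1)V^2+N_2F^p.
\end{equation}

Choose $N_0$ so that the smallness hypothesis of the theorem implies
$$
N_1N_2\hat m^2\leq\delta/4.
$$
Write $y=\|v\|_p^p$ and $q=\int W\,dx$. By \eqref{FP} and \eqref{W},
for some $B=B(p,\delta,d,R_0)$,
\begin{equation}\label{absorb}
N_2\int(m^2+1)V^2\,dx\leq(\delta/8)q+B\lambda y.
\end{equation}
Define $\phi$ and $\Phi$ as in Theorem \ref{thm 1}. Combining
\eqref{ito}, \eqref{point}, and \eqref{absorb}, we obtain for
$t\leq\tau$
\begin{multline}\label{energy}
e^{-\phi_t}y_t+\int_0^te^{-\phi_s}
\big((\delta/8)q_s+\mu_sy_s\big)\,ds\\
\leq y_0+N_2\int_0^te^{-\phi_s}\|F_s\|_p^p\,ds+X_t.
\end{multline}
Here $X$ is a continuous local martingale with $X_0=0$. By the
Cauchy--Schwarz inequality, \eqref{str}, \eqref{W}, and
\eqref{absorb},
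\begin{equation}\label{bracket}
\frac{d\langle X\rangle}{dt}
\leq p^2e^{-2\phi}y\int|v|^{p-2}|S|^2\,dx
\leq Ne^{-2\phi}y\big(q+\lambda y+\|F\|_p^p\big).
\end{equation}

We may assume that $Ey_0<\infty$. Let
$\tau_n=\tau\wedge\inf\{t:|X_t|\geq n\}$, take expectations in
\eqref{energy} at $t=\gamma\wedge\tau_n$, and use Fatou's lemma. In
case (a), where $q\geq2\|DU\|_2^2$, this proves \eqref{est 1}. In both
cases, with $\gamma=\tau$ and $\mu=\lambda$, so that $\phi=\Phi$, it
gives
\begin{equation}\label{H}
E\int_0^\tau e^{-\Phi}(q+\lambda y)\,dt\leq NK,\qquad
K:=Ey_0+E\int_0^\tau e^{-\Phi}\|F\|_p^p\,dt.
\end{equation}

By \eqref{energy}, $G_n:=E\sup_{t\leq\tau_n}e^{-\Phi_t}y_t$ is finite.
Davis's inequality, \eqref{bracket}, and \eqref{H} yield
$$
G_n\leq NK+NE\langle X\rangle_{\tau_n}^{1/2}
\leq NK+NG_n^{1/2}K^{1/2}.
$$
Hence $G_n\leq NK$, and in the limit
\begin{equation}\label{G}
E\sup_{t\leq\tau}e^{-\Phi_t}y_t\leq NK.
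\end{equation}
In case (a) this is \eqref{est 2}. In case (b) we have $|Du|\leq|v|$
and $|Du|^{p-2}|D^2u|^2\leq W$, so that \eqref{H} and \eqref{G} give
\eqref{est 3} with $C=B+1$. \qed

\section{Proof of Lemma \ref{lem ito}}\label{sec ito}

We mollify, truncate, and pass to the limit. Case (a) is to be read
first, since in case (b) we use its consequence
$\sup_{t\leq\tau}\|u_t\|_p<\infty$. Two standard estimates will be
needed: for $\alpha\geq1$,
\begin{multline}\label{comm}
\varepsilon^{-1}\|h(k-k^\ep)\|_\alpha
+\|D(kh)^\ep-kDh^\ep\|_\alpha\\
\leq N\sup_y\|h\,Dk(\cdot+y)\|_\alpha.
\end{multline}
Both follow from Minkowski's inequality and the identity
$$
k(x-y)-k(x)=-\int_0^1y\cdot Dk(x-\theta y)\,d\theta,
$$
since the function in the second norm equals
$$
\int D\eta_\varepsilon(y)\big(k(x-y)-k(x)\big)h(x-y)\,dy.
$$

Take a radially nonincreasing $\zeta\in C_0^\infty$ with $\zeta(0)=1$
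and put
$$
\zeta_n(x)=\zeta^2(x/n),\quad
\kappa_n(z)=\frac{|z|^{p-2}}{1+|z|^p/n},\quad
\Theta_n(z)=\kappa_n(z)|z|^2.
$$
Then $\Theta_n\leq n$, $\Theta_n'(z)=(1+|z|^p/n)^{-2}\Theta'(z)$, and,
with $N$ independent of $n$,
\begin{equation}\label{trunc}
|\Theta_n'(z)|\leq p\kappa_n(z)|z|,\quad
|\Theta_n''(z)|\leq N\kappa_n(z),\quad|D\zeta_n|^2\leq N\zeta_n.
\end{equation}

\emph{Step 1. Removing the mollification.}
Fix $n$ and a ball $\Gamma$ containing the unit neighborhood of the
support of $\zeta_n$. Constants $N'$ may depend on $n$, but not on
$\omega$, $t$, or $\varepsilon\in(0,1]$. By \eqref{trunc},
\begin{equation}\label{decay}
(1+|z|)|\Theta_n'(z)|+(1+|z|^2)|\Theta_n''(z)|\leq N'.
\end{equation}
Test \eqref{sys} against $\eta_\varepsilon(x-\cdot)$, apply the
ordinary It\^o formula to $\Theta_n(v^\ep_t(x))$, and integrate
against $\zeta_n(x)\,dx$. The ordinary and stochastic Fubini theorems
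apply. Indeed, by \eqref{sense} and \eqref{loc}, for fixed
$\varepsilon$ the drift and the squared diffusion coefficient of
$u^\ep(x)$ and $Du^\ep(x)$ are bounded, locally uniformly in $x$, by
integrable functions of $t$. With $\psi=\zeta_n\Theta_n'(v^\ep)$ we
get
$$
d\int\zeta_n\Theta_n(v^\ep)\,dx=(I_1+I_2+I_3)\,dt+I_4^k\,dw^k,
$$
where
\begin{gather*}
I_1=-\int D_i\psi^\ep\cdot A^i\,dx,\qquad
I_2=\int\psi\cdot(Q-c_-v)^\ep\,dx,\\
I_3=\frac12\int\zeta_n\Theta_n''(v^\ep)[S^{k\ep},S^{k\ep}]\,dx,\qquad
I_4^k=\int\psi\cdot S^{k\ep}\,dx.
\end{gather*}
For almost all $(\omega,t)$ we have $A,S,Dv\in L_2(\Gamma)$ and
$Q-c_-v\in L_1(\Gamma)$. So, as $\varepsilon\downarrow0$, each $I_j$
tends to the same expression without mollification. We now look for
majorants of $|I_1|,|I_2|,|I_3|,|I_4|^2$ in $L_1(0,\tau)$.

By \eqref{trunc} and \eqref{decay}, $|D\psi^\ep|\leq N'/\varepsilon$,
and the $L_p$-norms of $D\psi$ and $D(v^\ep\psi)$ are at most
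$N'\|v\|_{W^1_p}$. (Products of vectors are tensor products here.) By
\eqref{comm}, the same bound holds for each of the three terms in
$$
vD\psi^\ep=(v-v^\ep)D\psi^\ep
+\big(v^\ep D\psi^\ep-D(v^\ep\psi)^\ep\big)+D(v^\ep\psi)^\ep.
$$
Hence \eqref{str} gives the integrable majorant
$$
|I_1|\leq N'\|v\|_{W^1_p}
\big(\|Dv\|_p+\|F\|_p+\|m\|_{L_2(\Gamma)}\big).
$$

The components $Q_0-c_-u$ and $S_0$ contribute to
$|I_2|+|I_3|+|I_4|^2$ at most
$N'\int_\Gamma(|Q_0-c_-u|+|S_0|^2)\,dx$, which is integrable by
\eqref{sense}. This is all that is needed in case (a).

In case (b) the other components are $D(cu)$ and $DS_0$. The term
$Dg$ contributes at most $N'\|Dg\|_p^2$. For the rest write
\begin{gather*}
D(cu)^\ep=cDu^\ep+e_1,\qquad D(\nu^ku)^\ep=\nu^kDu^\ep+e_2^k,\\
D(\sigma^{ik}D_iu)^\ep=(D_iu^\ep)D\sigma^{ik\ep}+e_3^k.
\end{gather*}
By \eqref{comm} with $h=uI_\Gamma$,
$$
\int\zeta_n(|e_1|+|e_2|^2)\,dx
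\leq N'\sup_y\int_\Gamma m^2(x+y)(1+u^2(x))\,dx,
$$
which is integrable by \eqref{loc} and case (a). By \eqref{comm} with
$h=\sigma$, and because $|D\sigma^\ep|\leq N/\varepsilon$ and
$\|Du-Du^\ep\|_p\leq\varepsilon\|D^2u\|_p$, we have
$\|e_3\|_p\leq N'\|D^2u\|_p$. The main terms containing $\nu$ and
$\sigma$ are at most $(m+m^\ep)|v^\ep|$. By \eqref{decay} their
contribution is at most $N'\int_\Gamma m^2\,dx$, and so is that of
$c_+Du^\ep$. What is left is
$$
I_5=-\int c_-\sum_{l=1}^d\psi_lD_lu^\ep\,dx,\qquad
0\leq-I_5\leq p\int c_-|v^\ep|^p\,dx.
$$

Let $\varepsilon\downarrow0$, using Fatou's lemma for $I_5$ and
dominated convergence elsewhere. With
$Y^n=\int\zeta_n\Theta_n(v)\,dx$ we obtain, (a.s.) for all
$t\leq\tau$,
\begin{multline}\label{local}
Z^n_t:=Y^n_t+\int_0^t\!\!\int\zeta_nc_-\Theta_n'(v)\cdot v\,dxds\\
\leq Y^n_0+\int_0^t\!\!\int J_n\,dxds+X^n_t,
\end{multline}
with equality in case (a). Here
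\begin{gather*}
J_n=-D_i\big(\zeta_n\Theta_n'(v)\big)\cdot A^i
+\tfrac12\zeta_n\Theta_n''(v)[S^k,S^k]+\zeta_n\Theta_n'(v)\cdot Q,\\
X^n_t=\int_0^t\!\!\int\zeta_n\Theta_n'(v)\cdot S^k\,dx\,dw^k_s.
\end{gather*}

\emph{Step 2. Boundedness.}
By \eqref{str} and \eqref{trunc},
\begin{equation}\label{major}
\begin{split}
|J_n|&\leq N\kappa_n(v)\big(|v|^2+|Dv|^2+F^2+\zeta_nm^2|v|^2\big)\\
&\leq H+N_3\bar m^2\zeta_n\Theta_n(v),
\end{split}
\end{equation}
where $H=N(|v|^p+|Dv|^p+F^p+|m^M|^2|v|^p)$ and $N_3$ do not depend on
$n$. Lemma \ref{lem FP} with $V=|v|^{p/2}$ shows that
$$
h_t:=\|v_0\|_p^p+\int_0^t\!\!\int H\,dxds
$$
is finite on $[0,\tau]$ (a.s.). The process
$h_t+N_3\int_0^t\bar m_s^2Y^n_s\,ds+X^n_t$ dominates $Z^n_t$, and
hence $Y^n_t$. Multiplying it by
$\pi_t=\exp(-N_3\int_0^t\bar m_s^2\,ds)$ and using the product rule,
we find
$$
0\leq\pi_tZ^n_t\leq h_t+\int_0^t\pi_s\,dX^n_s.
$$
Thus $L+\int_0^t\pi_s\,dX^n_s$, stopped as soon as $h_t\geq L$, is a
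nonnegative local martingale. Its maximal inequality gives
$$
P\big(\sup_{t\leq\tau}\pi_tZ^n_t>L^2\big)\leq P(h_\tau\geq L)+1/L.
$$
Since $Z^n$ increases with $n$, letting $n\to\infty$ and then
$L\to\infty$ shows that
\begin{equation}\label{finite}
\sup_{t\leq\tau}\|v_t\|_p^p+\int_0^\tau\!\!\int c_-|v|^p\,dxdt<\infty
\quad\text{(a.s.)}.
\end{equation}
By Lemma \ref{lem FP} it follows that $\sup_y\int m^2(x+y)|v(x)|^p\,dx$
is integrable over $(0,\tau)$ as well.

\emph{Step 3. Removing the truncation.}
In case (b), Jensen's inequality, \eqref{comm}, and
$|Dc_-|\leq m^2$ give
$$
|I_5|\leq p\int(c_-)^\ep|v|^p\,dx
\leq p\int c_-|v|^p\,dx+N\sup_y\int m^2(x+y)|v|^p\,dx.
$$
So $I_5$ also has an integrable majorant, and \eqref{local} is an
equality in both cases.

Now let $n\to\infty$ in \eqref{local}. The left side converges
monotonically. We have $J_n\to J$, with the integrable majorant
$H+N_3\bar m^2|v|^p$ from \eqref{major}. The integrands of $X^n$
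converge too, and their squares are bounded by the integrable function
$p^2\|v\|_p^p\int|v|^{p-2}|S|^2\,dx$. This proves \eqref{ito}, (a.s.)
for all $t\leq\tau$.

In particular, $\|v_t\|_p$ is continuous. By \eqref{sys} and
\eqref{finite}, $v_t$ is also weakly continuous in $L_p$. As $L_p$ is
uniformly convex, these two properties imply strong continuity. \qed

\end{document}
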